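\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Convection and inertial manifolds]{Rayleigh--B\'enard convection has no normally hyperbolic inertial manifolds at large Rayleigh numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two-dimensional Rayleigh--B\'enard convection between stress-free plates. For every Prandtl number, every rational aspect ratio and all sufficiently large Rayleigh numbers, we prove that there is no normally hyperbolic inertial manifold of any dimension. In fact, the linearized flow over the global attractor has no dominated splitting that could serve as the splitting of such a manifold. This also excludes Lipschitz manifolds that attract faster than they contract.

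The main step is to count the eigenvalues with real part below $\lambda$ of the non-self-adjoint linearization at a convection roll, with an error that is a small multiple of $\lambda^{1/4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
E.~Hopf \cite{Hopf} suggested that the long-time motion of a viscous fluid takes place on a finite-dimensional manifold. C.~Foias, G.R.~Sell and R.~Temam \cite{FST} made this precise by introducing inertial manifolds. The general constructions of these manifolds rest on a separation of rates between finitely many slow directions and all the others. This is so for the Spectral Gap Condition \cite{FST,RT}, for the Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell \cite{MPS}, and for their uses after a change of variables \cite{Vuk,KZ}.

M.~Anikushin \cite{An} brought such constructions under one hypothesis, squeezing in a field of quadratic cones, and derived invariant foliations and normal hyperbolicity in that setting. He also pointed to the scheme of C.~Bonatti and S.~Crovisier \cite{BC}: first find a gap for the linearization over the attractor, then remove topological obstacles. It is natural to ask whether the first step is possible for the equations of fluid motion. For thermal convection, a finite-dimensional global attractor has been known since the work of C.~Foias, O.~Manley and R.~Temam \cite{FMT}, while inertial manifolds have been built for regularized models \cite{BiCa}.

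On the negative side, J.~Mallet-Paret, G.R.~Sell and Z.~Shao \cite{MPSS} compared the spectra at different equilibria to exclude normally hyperbolic inertial manifolds for a reaction--diffusion equation in dimension four. A.V.~Romanov \cite{Rom} did so for systems in dimension three. Examples without Lipschitz inertial manifolds are due to A.~Eden, V.~Kalantarov and S.~Zelik \cite{EKZ} and to A.~Kostianko and S.~Zelik \cite{KZ}. These examples use specially chosen nonlinearities. Here we treat a classical fluid system in which there is no function to choose.

\subsection{Main results}
In $(\mathbb{R}/a\Z)\times(0,1)$ consider
\begin{equation}\label{RB}
\begin{gathered}
\partial_t u+u\cdot\nabla u+\nabla p=\Pr\Delta u+\Pr\Ra\,T\mathbf{e}_2,\qquad \operatorname{div}u=0,\\
\partial_t T+u\cdot\nabla T=\Delta T+u_2,
\end{gathered}
\end{equation}
with $u_2=\partial_2u_1=T=0$ at $x_2=0,1$ and $\int u_1=0$. The system generates a smooth semiflow $\varphi^t$ in the $L^2$ phase space $\mathbb{H}$ and has a compact connected global attractor $\mathcal{A}$ (see \cite{FMT,CJTW}). The equilibrium $z=0$ is the conduction state.

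By an \emph{inertial splitting} we mean a family of finite-rank projectors $\Pi_z$, $z\in\mathcal{A}$, with ranges $E_z$ and kernels $F_z$, that has the following properties.
\begin{description}
\item[(DS1)] $\Pi_z$ is norm continuous in $z$, $\Pi_{\varphi^t(z)}D\varphi^t(z)=D\varphi^t(z)\Pi_z$, and $D\varphi^t(z)$ is injective on $E_z$.
\item[(DS2)] For some $C,\delta>0$ and all $z\in\mathcal{A}$, $t\ge0$,
\[\|D\varphi^t(z)|_{F_z}\|\cdot\|(D\varphi^t(z)|_{E_z})^{-1}\|\le Ce^{-\delta t}.\]
\item[(DS3)] The spectral radius of $D\varphi^1(0)$ on $F_0$ is at most $1$.
\end{description}
An inertial manifold is \emph{normally hyperbolic} if its tangent spaces along $\mathcal{A}$ are the spaces $E_z$ of such a splitting and the spaces $F_z$ are contracted. The rates may vary along the attractor, as they do in spatial averaging. The manifold need not be a graph over any prescribed subspace.

\begin{theorem}\label{main}
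Let $\Pr>0$ and let $a>0$ be rational. There is $\Ra_0$ such that for every $\Ra\ge\Ra_0$ system \eqref{RB} has no inertial splitting. In particular, it has no normally hyperbolic inertial manifold.
\end{theorem}

The next statement assumes no smoothness of the manifold and allows the usual cut-off of the equation.

\begin{corollary}\label{lip}
Let $\Ra\ge\Ra_0$, and let $\widetilde\varphi^t$ be a semiflow that for each $t$ coincides with $\varphi^t$ near $\mathcal{A}$. There is no set $\mathcal{M}\supset\mathcal{A}$ with $\widetilde\varphi^t(\mathcal{M})=\mathcal{M}$ such that, for some $C$ and $0\le\gamma_1<\gamma_2$ and all $t\ge0$:
\begin{description}
\item[(M1)] $\|v-v'\|\le Ce^{\gamma_1t}\|\widetilde\varphi^t(v)-\widetilde\varphi^t(v')\|$ for $v,v'\in\mathcal{M}$;
\item[(M2)] each $w$ near $\mathcal{A}$ is tracked by some $v\in\mathcal{M}$, in the sense that $\|\widetilde\varphi^t(w)-\widetilde\varphi^t(v)\|\le Ce^{-\gamma_2t}\operatorname{dist}(w,\mathcal{M})$.
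\end{description}
\end{corollary}

\begin{corollary}\label{3D}
For $\Ra\ge\Ra_0$, the three-dimensional stress-free problem with horizontal periods $a$ and any $a'>0$ has no finite-dimensional normally hyperbolic attracting manifold that contains the two-dimensional attractor $\mathcal{A}$.
\end{corollary}

\begin{remark}
We do not exclude manifolds that attract without any separation of rates. Irrational aspect ratios, no-slip plates and the Navier--Stokes equations without buoyancy are not covered.
\end{remark}

\subsection{Features of the approach}
As in \cite{MPSS}, we compare two equilibria. At large $\Ra$ there are rolls of small amplitude $\varepsilon$ whose cells are much smaller than the container, and the linearization at such a roll splits into many Bloch sectors. An inertial splitting forces the roll and the conduction state to have the same number of slow eigenvalues in every sector. We show that this fails at every spectral level $\lambda$.

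The roll changes the count by about $\sqrt\varepsilon\,\lambda^{1/4}$ in suitable sectors. This is below the known error in the Gauss circle problem, and the advection term is much larger than the spectral gaps. So a precise normal form is needed. We build it by a gauge transform, an idea used in \cite{Vuk,KZ} and in the theory of periodic operators \cite{PS}. Here the transform is exponentially ill-conditioned and depends on the wave vector.

Near rational directions there remain blocks whose spectrum we do not determine. Similar blocks occur in the work of M.~Hitrik and J.~Sj\"ostrand \cite{HS}. We bound their contribution without logarithmic loss, using Schur complements and Cartan's estimate in the spirit of \cite{Bou,Sj}.

Section \ref{S2} introduces the sectors and the rolls. Section \ref{S3} contains the normal form and Section \ref{S4} the counting theorem. The main results are proved in Section \ref{S5}.

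\section{Preliminaries: sectors, balance and rolls}\label{S2}

\subsection{Scaling and Bloch sectors}
Let $K$ be a positive integer, to be chosen later. Stretch lengths by $\pi K$ and time by $(\pi K)^2$, and rescale $u$ and $T$. Put $\nu_1=\Pr$, $\nu_2=1$ and $\rho=\sqrt{\Pr\Ra}/(\pi K)^2$. With $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ and $\omega=\Delta\psi$, the system becomes
\[
\partial_t\omega+u\cdot\nabla\omega=\nu_1\Delta\omega+\rho\,\partial_1T,\qquad
\partial_tT+u\cdot\nabla T=\nu_2\Delta T+\rho\,\partial_1\psi .
\]
We extend $\psi,\omega,T$ as odd functions of $x_2$. Their frequencies lie in the lattice $\mathbb{K}=\frac{2}{aK}\Z\times\frac1K\Z$.

At an equilibrium $z=(\omega_z,T_z)$ with velocity $u$, the linearized equation is $\dot\xi=-\mathcal{L}_z\xi$, where
\begin{equation}\label{Lz}
\mathcal{L}_z=\begin{pmatrix}
-\nu_1\Delta+u\cdot\nabla+\nabla\omega_z\cdot\nabla^\perp\Delta^{-1}&-\rho\,\partial_1\\
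\nabla T_z\cdot\nabla^\perp\Delta^{-1}-\rho\,\partial_1\Delta^{-1}&-\nu_2\Delta+u\cdot\nabla
\end{pmatrix}.
\end{equation}
In the Fourier variables $(\hat\omega(k),|k|\hat T(k))$, the operator $\mathcal{L}_0$ is multiplication by the Hermitian matrix
\[
\mathcal{H}(k)=\begin{pmatrix}\nu_1|k|^2&-i\rho k_1/|k|\\ i\rho k_1/|k|&\nu_2|k|^2\end{pmatrix}.
\]
Its eigenvalues are
\begin{equation}\label{disp}
\Lambda_{1,2}(k)=\frac{\nu_1+\nu_2}{2}|k|^2\mp\Bigl(\frac{(\nu_1-\nu_2)^2}{4}|k|^4+\frac{\rho^2k_1^2}{|k|^2}\Bigr)^{1/2}.
\end{equation}
We call $k$ \emph{neutral} if $\Lambda_1(k)=0$, that is, if $\nu_1|k|^6=\rho^2k_1^2$.

Let $\Gamma=\gamma'\Z\times\gamma''\Z\subset\mathbb{K}$, and let the frequencies of $z$ lie in $\Gamma$. Then $\mathcal{L}_z$ acts on functions with frequencies in any coset $\theta+\Gamma$, which we call the \emph{sector} $\theta$. Let $n(z,\theta,\lambda)$ be the number of its eigenvalues in this sector with real part less than $\lambda$, counted with algebraic multiplicity.

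A sector is \emph{proper} if $2\theta_2\notin\gamma''\Z$. In this case the cosets of $\theta$ and $\bar\theta=(\theta_1,-\theta_2)$ are different. Taking odd parts then identifies the sector $\theta\in\mathbb{K}$ with the subspace of the complexified phase space with frequencies in these two cosets.

\subsection{The balance of sectors}
Suppose that an inertial splitting exists. At an equilibrium $z$, let $\lambda(z)$ be the least real part of the spectrum of $\mathcal{L}_z$ on $F_z$. By \textbf{(DS2)}, $E_z$ is the root space of the eigenvalues with real part less than $\lambda(z)$. By \textbf{(DS3)}, $\lambda(0)\ge0$.

\begin{lemma}[Balance]\label{balance}
If an equilibrium $z$ has frequencies in $\Gamma$, then for all proper sectors $\theta\in\mathbb{K}$
\begin{equation}\label{bal}
n(z,\theta,\lambda(z))=n(0,\theta,\lambda(0)).
\end{equation}
\end{lemma}
\begin{proof}
Over a compact invariant set, a splitting of given rank with \textbf{(DS1)} and \textbf{(DS2)} is unique. Indeed, let $\Pi'$ be another one. If $F'_v\ne F_v$ at some point $v$, there are $\xi\in F'_v\setminus F_v$ and $\xi'\in F_v\setminus F'_v$. Then $\|D\varphi^t\xi'\|/\|D\varphi^t\xi\|$ and its reciprocal both tend to zero, which is absurd. So $F'=F$, and $E'$ is the graph of a uniformly bounded map from $E$ to $F$. Following a backward orbit for time $t$ shows that this map has norm at most $Ce^{-\delta t}$. Hence $E'=E$.

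The states with frequencies in $\Gamma$ form an invariant subspace. Its global attractor $\mathcal{A}_\Gamma\subset\mathcal{A}$ is connected and contains $0$ and $z$. Let $Q$ be the orthogonal projector onto the frequencies in the cosets of $\theta$ and $\bar\theta$. Over $\mathcal{A}_\Gamma$, the unitary involution $I-2Q$ commutes with $D\varphi^t$. By uniqueness it commutes with $\Pi_v$. Thus $Q\Pi_v$ is a continuous family of projectors on $\mathcal{A}_\Gamma$, and its rank is constant.
\end{proof}

\subsection{Rolls}
For $2\pi$-periodic functions put $\|f\|_r=\sum_{p\in\Z^2}|\hat f(p)|e^{r|p|}$. This is an algebra norm. We write $\langle f\rangle$ for the mean value.

For $\ell=(\ell_1,\ell_2)$ with positive entries put $X_i=\ell_ix_i$. Let $z_1$ be the eigenvector of $\mathcal{L}_0$ with eigenvalue $\Lambda_1(\ell)$ given by
\[
\psi=\sin X_1\sin X_2,\qquad T=c_\ell\cos X_1\sin X_2 .
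\]
For neutral $\ell$ we have $c_\ell=\sqrt{\nu_1}\,|\ell|$. The following form of the classical supercritical bifurcation \cite{MV} is what we need.

\begin{lemma}\label{rolls}
Let $\ell^0$ be neutral for $\rho^0$, and let no other harmonic $(j\ell^0_1,l\ell^0_2)$, $j,l\ge1$, be neutral. Fix $r$. For $(\ell,\rho)$ near $(\ell^0,\rho^0)$ with $\Lambda_1(\ell)<0$ there is a steady solution
\[
z=\varepsilon z_1+O(\varepsilon^2),\qquad \varepsilon\asymp|\Lambda_1(\ell)|^{1/2}.
\]
The remainder is measured in $\|\cdot\|_r$ in the variables $X$. The stream function is a series in $\sin jX_1\sin lX_2$, and the temperature is a series in $\cos jX_1\sin lX_2$.
\end{lemma}
\begin{proof}
The steady equation $\mathcal{L}_0z+\mathcal{B}(z,z)=0$ preserves this class of series. In this class the kernel of $\mathcal{L}_0$ at $(\ell^0,\rho^0)$ is spanned by $z_1$. The quadratic term loses one derivative and the inverse of $\mathcal{L}_0$ gains two. So the Lyapunov--Schmidt method gives $z=\varepsilon z_1+w$ solving the equation modulo $z_1$, with $w=\varepsilon^2z_2+O(\varepsilon^3)$ orthogonal to $z_1$ in the energy inner product.

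We compute $\mathcal{B}(z_1,z_1)=(0,\frac12c_\ell\ell_1\ell_2\sin2X_2)$. Hence $z_2$ is a nonzero multiple of $(0,\sin2X_2)$. Since $\mathcal{B}(z,z)$ is orthogonal to $z$, the remaining scalar equation is
\[
\varepsilon^2\Lambda_1(\ell)\|z_1\|^2+\varepsilon^4\|\nabla z_2\|^2+O(\varepsilon^5)=0 .
\]
It has a root $\varepsilon\asymp|\Lambda_1(\ell)|^{1/2}$ when $\Lambda_1(\ell)$ is small and negative.
\end{proof}

\section{A normal form at high frequencies}\label{S3}

In Sections \ref{S3} and \ref{S4}, $z$ is the roll with $\ell=(2,1)$ and $\Gamma=\Z^2$. Lemma \ref{rolls} applies at $\rho^0=\sqrt{125\nu_1}/2$, because $(4j^2+l^2)^3/(4j^2)>125/4$ for all other $j,l\ge1$.

The parameters are fixed in the following order.
\begin{enumerate}
\item A large constant $A$, depending on $\Pr$.
\item A small $\delta_1>0$. Let $I$ be the interval of $\rho$ on which $\delta_1\le-\Lambda_1(2,1)\le2\delta_1$. For $\rho\in I$ we have $\varepsilon\asymp\sqrt{\delta_1}$.
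\item An integer $K_0$. We consider only proper sectors $\theta\in K_0^{-1}\Z^2$.
\item The level $\lambda=N^2$, which is large.
\end{enumerate}
Constants $c,C$ depend only on $\Pr$, and $c_A,C_A$ may also depend on $A$. Constants $C_0$ and the lower bound for $N$ may depend on all the fixed parameters. Everything is uniform in $\rho\in I$ and in $\theta$.

\subsection{The eikonal equation}
Put $L=\log^2N$. A \emph{direction} is a primitive vector $e\in\Z^2$ with $|e|\le L$, taken up to sign. Put $\hat e=e/|e|$ and $m_e(k)=k\cdot\hat e$. Let $\pr_e$ be the projector onto the frequencies $p\in\Z e$ with $0<|p|\le L$.

For $\varkappa\in\{\nu_1,\nu_2\}$ put $N_\varkappa=N/\sqrt\varkappa$. Fix $\delta_0>0$ so small that the \emph{annuli} $\bigl||k|/N_\varkappa-1\bigr|\le2\delta_0$ are disjoint when $\nu_1\ne\nu_2$. The \emph{core} of an annulus is the part where $\bigl||k|/N_\varkappa-1\bigr|\le\delta_0$. Choose $C_1$ with $|k|/\varkappa\le C_1N$ on the annuli, and define
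\[
\beta_e=N^{0.6}+C_1N\|\pr_eu\|_3,\qquad M_e=A\sqrt{\beta_e},\qquad \widetilde m_e=\max\{|m_e|,M_e\}.
\]
We call $(2,1)$ and $(2,-1)$ the \emph{principal} directions. By symmetry they have the same $\beta_e$, and $\beta_e\asymp\varepsilon N$. For the other directions, Lemma \ref{rolls} gives $\|\pr_eu\|_3\le C\varepsilon^2e^{-|e|}$. Hence
\begin{equation}\label{sizes}
\sum_e\beta_e\le CN,\quad |e|M_e^2\le CA^2\varepsilon N,\quad
\sum_{e\text{ not principal}}M_e\le C_A\varepsilon\sqrt N .
\end{equation}
In particular, $N^{0.3}\le M_e\le\sqrt N$.

For $k$ in an annulus, let $e_0=e_0(k)$ minimize $|m_e(k)|$. Two different directions make an angle of at least $L^{-2}$, so
\begin{equation}\label{one}
|m_e(k)|\ge cN/L^2\qquad\text{for }e\ne e_0 .
\end{equation}

Let $\chi$ be a Lipschitz cut-off that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Let $\chi_0(k)$ be a cut-off that equals $1$ on the cores, vanishes off the annuli and has Lipschitz constant $C/N$. Put
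\[
g_e(k)=\frac{\chi(m_e/M_e)\chi_0(k)}{2m_e}.
\]
Then $|g_e|\le1/(2\widetilde m_e)$ and $|\nabla g_e|\le C/\widetilde m_e^2$. On the annulus of $\varkappa$ put $v=u/\varkappa$ and
\[
F_k(P)=iv\cdot k+v\cdot P-P\cdot P+\operatorname{div}P .
\]

\begin{lemma}\label{eik}
For $k\in\theta+\Z^2$ in an annulus, the equations
\begin{equation}\label{fix}
P=\sum_e\hat e\,p_e,\qquad p_e=-ig_e(k)\pr_eF_k(P)
\end{equation}
have a solution $P_k$ such that
\begin{equation}\label{pe}
\|p_e\|_3\le\frac{\beta_e}{\widetilde m_e},\qquad
\|\pr_e(F_k-iv\cdot k)\|_3\le\frac{\beta_e}{A^2}+N^{0.6},\qquad \|\pr_eF_k\|_3\le2\beta_e .
\end{equation}
Put $P_k=0$ off the annuli. Then $\|P_k-P_{k'}\|_3\le CA^{-2}|k-k'|$, and the number $q_k=\langle P_k\cdot P_k\rangle=\sum_e\langle p_e^2\rangle$ is real.
\end{lemma}
\begin{proof}
Consider fields $P=\sum\hat ep_e$ with $p_e=\pr_ep_e$ and $\|p_e\|_3\le2\beta_e/\widetilde m_e$. By \eqref{sizes} and \eqref{one},
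\begin{equation}\label{split}
\|p_{e_0}\|_3\le2\sqrt{\beta_{e_0}}/A\le\sqrt N,\qquad \sum_{e\ne e_0}\|p_e\|_3\le CL^2 .
\end{equation}
We have $\pr_e(p_{e'}^2)=0$ for $e'\ne e$. Therefore $\pr_eF_k=i\pr_ev\cdot k-\pr_e(p_e^2)+r_e$, where $\|r_e\|_3\le CL^2\sqrt N\le N^{0.6}$. If $\|p_e\|_3\le\beta_e/\widetilde m_e$, then $\|p_e\|_3^2\le\beta_e/A^2$. This gives the last two bounds in \eqref{pe}, and it shows that the map in \eqref{fix} preserves the first bound.

Next we check that this map is a contraction on the doubled set. The components with $e\ne e_0$ contribute at most $CL^2N^{-1}\sqrt N$ to its Lipschitz constant. In the component $e_0$, note that $\pr_{e_0}(p_{e_0}p_e)=0$ for $e\ne e_0$. So this component contributes at most
\[
\frac{4\beta_{e_0}/\widetilde m_{e_0}+CL^2}{2\widetilde m_{e_0}}\le\frac2{A^2}+o(1).
\]
The Lipschitz constant is thus below $1/2$, and $P_k$ exists.

If $|k-k'|=1$, then $P_{k'}$ lies in the doubled set for $k$. The contraction property gives
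\[
\|P_k-P_{k'}\|_3\le C\sum_e\Bigl(\frac{\beta_e}{\widetilde m_e^2}+\frac{\|\pr_ev\|_3}{\widetilde m_e}\Bigr)\le\frac C{A^2}.
\]
Summing along a lattice path gives the Lipschitz bound.

Finally, $\psi(-x)=\psi(x)$, so the Fourier coefficients of $v$ are imaginary. The iteration preserves this property for $P$. Hence $q_k$ is real.
\end{proof}

We record that
\begin{equation}\label{qk}
|q_k|\le\beta_{e_0}^2/\widetilde m_{e_0}^2+CL^4\le M_{e_0}^2 .
\end{equation}

\subsection{The gauge transform}
Write $P_k=\nabla S_k$ with $\langle S_k\rangle=0$. Then $\|S_k-S_{k'}\|_3\le\kappa|k-k'|$, where $\kappa=CA^{-2}\le1/2$. For a function $w$ in the sector $\theta$ define
\[
(\mathcal{G}w)(k)=\langle\phi_kw\rangle,\qquad \phi_k=e^{-ik\cdot x-S_k}.
\]
The map $\mathcal{G}$ differs from the Fourier transform by an operator of finite rank. Its norm may be exponentially large, but the following bounds are uniform.

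\begin{lemma}\label{gauge}
The map $\mathcal{G}$ is invertible. If $\|f\|_2<\infty$, then $\langle f\phi_kw\rangle=\sum_{k'}b_{k'}(\mathcal{G}w)(k')$ with coefficients satisfying
\[
\sum_{k'}|b_{k'}|e^{|k-k'|}\le2\|f\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\hat w$ be bounded and put $X(k,p)=\widehat{e^{-S_k}w}(k+p)$. For a bounded $1$-Lipschitz function $\eta$ put
\[
Y=\sup_{k,p}|X(k,p)|e^{\eta(k)-2|p|}<\infty,\qquad Y_0=\sup_k|(\mathcal{G}w)(k)|e^{\eta(k)} .
\]
Let $k'=k+p$ and $g=e^{S_{k'}-S_k}-1$. Then $\|g\|_2\le e^{\kappa|p|}-1\le\kappa e^{|p|}$, and
\[
X(k,p)=(\mathcal{G}w)(k')+\sum_{p'}\hat g(p')X(k',-p').
\]
It follows that $|X(k,p)|e^{\eta(k)}\le e^{|p|}(Y_0+\kappa e^{|p|}Y)$. Hence $Y\le2Y_0$.

So $\mathcal{G}$ is injective, and by the Fredholm alternative it is invertible. Moreover, $|\langle f\phi_kw\rangle|e^{\eta(k)}\le2\|f\|_2Y_0$. Take $\eta(k')=-\min\{|k'-k|,R\}$, use duality, and let $R\to\infty$.
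\end{proof}

A \emph{site} is a pair $\sigma=(k,i)$ with $k\in\theta+\Z^2$ and $i\in\{1,2\}$. Distances between sites are distances between their wave vectors. We call $\sigma$ a \emph{core site} if $k$ lies in the core of $\nu_i$. A core site is \emph{regular} if $|m_e(k)|>2M_e$ for all $e$. Put
\[
d_\sigma=\nu_i(|k|^2-q_k)\ \text{ for core sites},\qquad d_\sigma=\nu_i|k|^2\ \text{ otherwise}.
\]
For a matrix $B$ define the row norm $|B|_\sigma=\sum_{\sigma'}|B(\sigma,\sigma')|e^{|k-k'|/2}$.

\begin{theorem}[Normal form]\label{NF}
In the sector $\theta$, the operator $\mathcal{L}_z$ is similar to $H=\operatorname{diag}(d_\sigma)+B$, where
\begin{enumerate}
\item $|B|_\sigma\le C_0$ for regular sites;
\item $|B|_\sigma\le C\beta_e$ for core sites with $|m_e|\le2M_e$;
\item $|B|_\sigma\le C_0(1+|k|)^{3/2}$ for all sites.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply $\mathcal{G}$ to both components, and then multiply the second one by $|k|$.

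We first treat $-\nu_i\Delta+u\cdot\nabla$. Since $\operatorname{div}u=0$, integration by parts moves it to $\phi_k$ as $-\nu_i\Delta-u\cdot\nabla$. For a core site,
\[
(-\Delta-v\cdot\nabla)\phi_k=(|k|^2+F_k-2ik\cdot P_k)\phi_k .
\]
Here $\langle F_k\rangle=-q_k$, because $\langle v\cdot\nabla S_k\rangle=0$. By \eqref{fix},
\[
F_k-2ik\cdot P_k=-q_k+\sum_e\bigl(1-\chi(m_e/M_e)\bigr)\pr_eF_k+F_k^{>L},
\]
where the last term collects the frequencies above $L$. We have $\|F_k^{>L}\|_2\le e^{-L}\|F_k\|_3\le1$. Lemma \ref{gauge} and \eqref{pe} now give (1) and (2) for this part. Bound (3) follows in the same way from $\|P_k\|_3\le C\sqrt N$.

The weight $|k|$ multiplies a matrix entry by $|k|/|k'|$. For core sites this factor is at most $Ce^{|k-k'|/2}$, and in general it is at most $C_0e^{|k-k'|/2}$. It is absorbed by passing from the exponent $1$ of Lemma \ref{gauge} to the exponent $1/2$.

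For the other terms of \eqref{Lz}, say that a matrix has order $j$ if its rows are $O(|k|^j)$ with some exponent greater than $1/2$. Orders add under products, at an arbitrarily small cost in the exponent. By Lemma \ref{gauge}, after conjugation by $\mathcal{G}$, multiplication by $\nabla\omega_z$ or $\nabla T_z$ has order $0$, and $\partial_j$ has order $1$. Also $-\Delta$ becomes $\operatorname{diag}(|k|^2)(I+W)$, where the rows of $W$ are $O(N^{-1/2})$. By the Neumann series, $\Delta^{-1}$ has order $-2$. So the upper right entry of \eqref{Lz} has order $1$, and the remaining terms have order $-1$. After the weight $|k|$ is applied, all of them have order at most $0$.
\end{proof}

\section{Counting the eigenvalues}\label{S4}

For a matrix $H'$, let $n(H',s)$ be the number of its eigenvalues with real part less than $s$. The truncations of $B$ to $|k|\le R'$ give operators that converge to $H$ in the norm resolvent sense as $R'\to\infty$. Our estimates are uniform in $R'$ and compare $\lambda$ with levels $s_\pm$ such that $\pm(s_\pm-\lambda)\ge1$. We may therefore assume that the set of sites is finite. Matrix norms without a subscript are $\ell^\infty$ operator norms.

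\subsection{Columns, blocks and lattice points}
Fix $\varkappa$ and $e$. A \emph{column} is the set of $k\in\theta+\Z^2$ on a line parallel to $e$. If this line has distance $t$ from the origin, its \emph{depth} is $\mu=N_\varkappa^2-t^2$. On the column,
\[
|k|^2-N_\varkappa^2=m_e^2-\mu ,
\]
and $m_e$ changes in steps of $|e|$. For $t\asymp N$, the depths of adjacent columns differ by $\asymp N/|e|$.

A column is \emph{critical} if $|\mu|\le20M_e^2$. By \eqref{sizes}, for given $\varkappa$ and $e$ there is at most one critical column on each side of the origin. Its \emph{block} $b$ consists of the sites $(k,i)$ with $\nu_i=\varkappa$, $k$ in the column and $|m_e|\le3M_e$. We write $M_b=M_e$. Then $\#b\le CM_b$. There are at most $CL^2$ blocks, and their mutual distances are at least $cN/L^2$.

Let $\mathcal{R}$ be the set of sites outside all blocks. A core site is \emph{active} if $|m_e|>3M_e$ for all $e$. The other sites of $\mathcal{R}$ are \emph{passive}.

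Let $(k,i)$ be active, let $0<|p|\le L$, and let $k+p$ lie in the same core. Then
\begin{equation}\label{sep}
d_{(k+p,i)}-d_{(k,i)}=2\nu_i\,(k\cdot p)(1+r),\quad |r|\le\tfrac12,\qquad |k\cdot p|\ge N^{0.3}.
\end{equation}
Indeed, $p$ is a multiple of some direction $e$, and $|k\cdot p|=|m_e||p|$. By \eqref{pe} and \eqref{split}, $\|P_k\|_3\le|m_e|$. So Lemma \ref{eik} gives $|q_{k+p}-q_k|\le CA^{-2}|m_e||p|$. Also $|p|^2=o(|m_e||p|)$.

We use two classical facts. The first is the bound $O(n^{\epsilon})$ for the number of representations of $n$ as a sum of two squares. The second is van der Corput's estimate \cite[Ch.~2]{Kr}. If $|f''|\asymp\Theta$ on an interval of length $J\ge1$, then the number of integers $j$ in it with $\operatorname{dist}(f(j),\Z)\le\delta$ is
\begin{equation}\label{vdC}
O(J\delta+J\Theta^{1/3}+\Theta^{-1/2}).
\end{equation}

\begin{lemma}\label{lattice}
Put $m(k)=|m_{e_0}(k)|$.
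\begin{enumerate}
\item At most $N^{0.472}$ core sites satisfy both $m(k)\ge N^{0.7}$ and $\bigl||k|^2-N_{\nu_i}^2\bigr|\le|q_k|+CN^{0.47}$.
\item At most $N^{0.473}$ active sites satisfy $|d_\sigma-\lambda|\le2N^{0.47}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $m(k)\ge N^{0.77}$, then $|q_k|\le CN^{0.46}$ by \eqref{qk}. The integer $K_0^2|k|^2$ is then confined to an interval of length $C_0N^{0.47}$. This gives $N^{0.47+o(1)}$ sites.

Now fix $e=e_0$ and a dyadic range $m(k)\asymp m\in[N^{0.7},N^{0.77}]$. Here $|q_k|\le CN^{0.6}$, so $m_e$ lies within $CN^{0.6}/m$ of $\pm\sqrt\mu$. There are $J\le C|e|m^2/N$ columns involved. In lattice coordinates adapted to $e$, the condition reads $\operatorname{dist}(f(j),\Z)\le CN^{0.6}/m$, where $j$ numbers the columns and $f$ equals $\pm\sqrt\mu/|e|$ plus an affine function. We have $|f''|\asymp N^2/(|e|m)^3$. By \eqref{vdC}, the number of sites is at most
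\[
CL^2\bigl(mN^{-0.4}+mN^{-1/3}+m^{3/2}/N\bigr)\le N^{0.44}.
\]
Summing over the directions and the dyadic ranges proves (1).

(2) By (1), it remains to count the sites with $m(k)<N^{0.7}$. For each direction they lie in at most $CLN^{0.4}$ columns. By \eqref{sep}, a column contains at most $C(N^{0.47}/m+1)$ of them, where $m\ge N^{0.3}$ is their least value of $m(k)$. For all but $O(1)$ columns of a given direction, $m\ge c\sqrt{N/L}$. The total is at most $N^{0.41}$.
\end{proof}

\subsection{Eliminating the sites outside the blocks}
Let $R$ be a constant depending only on $\Pr$, to be fixed below. For a block $b$ with $M=M_b$ and for $M\le d\le2N^{0.6}$, let $Y(d)$ be the set of sites of $\mathcal{R}$ within distance $d$ of $b$. We consider two kinds of pairs $(Y,\zeta)$:
\begin{description}
\item[(Y1)] $Y=\mathcal{R}$ and $|\Re\zeta-\lambda|\le N^{0.47}$;
\item[(Y2)] $Y=Y(d)$ and $|\Re\zeta-\lambda|\le RM^2$.
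\end{description}
In both cases the passive sites of $Y$ satisfy
\begin{equation}\label{dom}
|B|_\sigma\le\tfrac1{10}|d_\sigma-\zeta| .
\end{equation}
Indeed, off the cores the ratio is at most $C_0N^{-1/2}$. A passive core site lies in a non-critical column with $|m_e|\le3M_e$. By \eqref{qk} it has $|d_\sigma-\lambda|\ge cM_e^2=cA^2\beta_e$, which suffices for \textbf{(Y1)}. In case \textbf{(Y2)} its column is parallel to the critical one. Hence $|d_\sigma-\lambda|\ge cN/|e|\ge2RM^2$ by \eqref{sizes}, if $\varepsilon$ is small.

Over each $k$ there are at most two active sites. Let $D_k$ be the corresponding principal submatrix of $H$. We call its eigenvalues \emph{centres}. They lie within $C_0$ of the real number $d_\sigma$. A point $\zeta$ in the strip is \emph{admissible} for $Y$ if its distance from all centres of $Y$ is at least $N^{-0.02}$. A level $s$ is admissible if the whole line $\Re\zeta=s$ is.

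Let $D$ consist of the matrices $D_k$ and the passive entries $d_\sigma$. An active site is \emph{near} if $|d_\sigma-\zeta|\le N^{0.2}$. Put $w_\sigma=N^{0.1}$ for near sites and $w_\sigma=1$ otherwise.

\begin{lemma}\label{res}
Let $\zeta$ be admissible for $Y$. Then $D+t(H_{YY}-D)-\zeta$ is invertible for $0\le t\le1$. Let $Z$ be a set of sites disjoint from $Y$. Then $U=(H_{YY}-\zeta)^{-1}H_{YZ}$ satisfies
\[
\sum_{\sigma'\in Z}|U(\sigma,\sigma')|e^{|k-k'|/4}\le2w_\sigma .
\]
\end{lemma}
\begin{proof}
Consider the rows of $W=(D-\zeta)^{-1}(H-D)$ indexed by $Y$. For a near site, $\|(D_k-\zeta)^{-1}\|\le C_0N^{0.04}$, so $|W|_\sigma\le C_0N^{0.04}$. For all other sites, $|W|_\sigma\le1/10$ by \eqref{dom} and Theorem \ref{NF}.

By \eqref{sep}, near sites over different $k$ are more than $L$ apart. Also by \eqref{sep} and Theorem \ref{NF}, the other sites within distance $L$ of a near site have $|W|_\sigma\le C_0N^{-0.3}$. The entries of $W$ between near sites over the same $k$ vanish.

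Now measure rows with the exponent $1/4$. Entries at distance more than $L$ gain a factor $e^{-L/4}$, which beats every power of $N$. It follows that all rows of $w^{-1}W_{YY}w$ have norm at most $1/4$, and all rows of $w^{-1}W_{YZ}$ have norm at most $1$. The Neumann series gives both claims.
\end{proof}

In particular, the eigenvalues of $H_{YY}$ in the strip lie within $N^{-0.02}$ of centres. At admissible levels, $n(H_{YY},s)=n(D,s)$.

In case \textbf{(Y2)}, the number of centres with real part in an interval of length $l$ inside the strip is at most
\begin{equation}\label{centres}
C\bigl(ld/M^2+N^{0.3}\bigr).
\end{equation}
Indeed, by \eqref{sep} the critical column contributes at most $C(l/M+1)$. In the $j$-th column below it, the relevant sites have $m_e^2\asymp jN/|e|$. There are at most $C(l/(|e||m_e|)+1)$ of them, and $j\le Cd^2|e|/N$. The sum over $j$ is at most $C(ld/N+N^{0.3})$.

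Since $d\le2M^2$, it follows that in any interval of length $l\ge N^{0.47}$ the non-admissible levels have measure at most $l/4$.

For a block $b$ define the Schur complement
\[
E_Y(\zeta)=H_{bb}-\zeta-H_{bY}(H_{YY}-\zeta)^{-1}H_{Yb}.
\]
At admissible points,
\begin{equation}\label{Ebound}
\|E_Y(\zeta)+\zeta-\lambda\|\le C_2M^2 ,
\end{equation}
where $C_2$ depends only on $\Pr$. To see this, note that $|d_\sigma-\lambda|\le CM^2$ on $b$. By Lemma \ref{res}, a regular row of $b$ contributes at most $C_0N^{0.1}$. A non-regular row is at distance at least $M$ from the near sites, so it contributes at most $C\beta_e$. We now fix $R_1=C_2+3$ and $R=4R_1$.

Let $Y=Y(d)\subset Y'$ and $Z=Y'\setminus Y$, and let $\zeta$ be admissible for $Y'$. Put $U'=(H_{Y'Y'}-\zeta)^{-1}H_{Y'b}$. Then
\[
E_{Y'}-E_Y=\bigl(H_{bY}(H_{YY}-\zeta)^{-1}H_{YZ}-H_{bZ}\bigr)U'_{Zb},
\]
so Lemma \ref{res} gives
\begin{equation}\label{local}
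\|E_{Y'}-E_Y\|\le N^2e^{-d/4}.
\end{equation}

Finally, put $\iota(Y,s)=n(H_{b\cup Y,\,b\cup Y},s)-n(H_{YY},s)$. We have
\[
\det E_Y=\det(H_{b\cup Y,\,b\cup Y}-\zeta)/\det(H_{YY}-\zeta).
\]
So if $E_Y$ is invertible on an admissible line, $\iota(Y,s)$ is the winding number of $\det E_Y$ along this line, closed by a large arc on the left. By Rouch\'e's argument,
\begin{equation}\label{rouche}
\iota(Y,s)=\iota(Y',s)\quad\text{if }\|E_Y^{-1}\|\,\|E_{Y'}-E_Y\|<1\text{ on }\Re\zeta=s .
\end{equation}

\subsection{The contribution of a block}
We use Cartan's minimum modulus estimate in the following form \cite[Ch.~I, Theorem 11]{Lev}. Let $\Phi$ be holomorphic for $|\xi|\le2er$, with $\Phi(0)=1$, and let $0<\epsilon\le1$. Then for $|\xi|\le r$, outside discs whose radii sum to at most $4\epsilon r$,
\[
\log|\Phi(\xi)|\ge-\Bigl(2+\log\frac{3e}{2\epsilon}\Bigr)\max_{|\xi'|=2er}\log|\Phi(\xi')| .
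\]

\begin{lemma}\label{cartan}
There is $t_0$, depending only on $\Pr$, with the following property. Let $d=tM\le2N^{0.6}$ with $t\ge t_0$. Outside a set of measure at most $t^{-10}M^2$, every admissible level $s$ with $|s-\lambda|\le M^2$ satisfies
\[
\|E_{Y(d)}(\zeta)^{-1}\|\le e^{d/10}\qquad\text{for }\Re\zeta=s .
\]
\end{lemma}
\begin{proof}
Put $\xi=(\zeta-\lambda)/M^2$, $f(\xi)=\det(E_{Y(d)}/M^2)$ and $h=t^{-1/4}$. By \eqref{Ebound}, at admissible points we have $|f|\le C^M$ for $|\xi|\le R$. For $|\xi|\ge R_1-2$ we have $\|(E/M^2)^{-1}\|\le1$ and $|f|\ge1$. So it suffices to bound $f$ from below on the rectangle $|\Re\xi|\le1$, $|\Im\xi|\le R_1$. We treat its upper half; the lower half is the same.

Since $hM^2\ge N^{0.5}$, all points with $\Im\xi\ge h/2$ are admissible. Let $\xi_0$ be a point of the upper half. Apply the sub-mean inequality for $\log|f|$ on the disc with centre $\Re\xi_0+iR_1$ and radius $R_1-h$. It shows that the negative part of $\log|f|$ has integral at most $CM$ over this disc. The disc contains the disc of radius $h$ about $\xi_0+2ih$. Hence there is $\xi_1$ with
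\[
|\xi_1-\xi_0|\le3h,\qquad \Im\xi_1\ge h,\qquad \log|f(\xi_1)|\ge-CM/h^2 .
\]

Let $\pi_1,\dots,\pi_n$ be the rescaled eigenvalues of $H_{YY}$ within $100h$ of $\xi_1$. By \eqref{centres}, $n\le C(hd+N^{0.3})$. Put $q(\xi)=\prod_j(\xi-\pi_j)/h$. Then $fq$ is holomorphic in this disc, $|q|\le200^n$ there, and $|q(\xi_1)|\ge2^{-n}$.

By \eqref{centres}, some circle about $\xi_1$ with radius between $80h$ and $90h$ consists of admissible points. By the maximum principle, $|fq|\le C^{M+n}$ inside it. Apply Cartan's estimate with $r=10h$ and $\epsilon=t^{-12}$. For $|\xi-\xi_0|\le h$, outside discs with total radius at most $t^{-12}$, we get
\[
\log|f(\xi)|\ge-C(M/h^2+n)\log t\ge-Cd\,t^{-1/4}\log t\ge-d/20 .
\]
Here we used $N^{0.3}\le M=d/t$ and took $t_0$ large.

Cover the rectangle by $Ch^{-2}$ discs of radius $h$. The exceptional discs project to a set of measure at most $t^{-10}$ on the real axis. On the remaining admissible lines, Cramer's rule gives $\|E^{-1}\|\le C^Me^{d/20}\le e^{d/10}$.
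\end{proof}

Put $t_j=2^jt_0$, $d_j=t_jM$ and $Y_j=Y(d_j)$. Let $J$ be the first index with $d_J\ge N^{0.6}$.

\begin{lemma}\label{block}
If $|s-\lambda|\le N^{0.47}$ and $s$ is admissible for $Y_J$, then
\[
|\iota(Y_J,s)|\le C(M+N^{0.47}).
\]
\end{lemma}
\begin{proof}
For admissible levels $s'\le s''$ we have
\begin{equation}\label{mono}
\iota(Y,s')\le\iota(Y,s'')+\#\{\text{centres of $Y$ with real part in }[s',s'']\},
\end{equation}
because $n(H_{b\cup Y,\,b\cup Y},\cdot)$ is non-decreasing.

Choose admissible levels at distance between $R_1M^2$ and $(R_1+1)M^2$ to the left and to the right of $\lambda$. By \eqref{Ebound}, $\iota(Y_0,\cdot)$ equals $0$ and $\#b$ at these levels. By \eqref{mono} and \eqref{centres}, $|\iota(Y_0,\cdot)|\le CM$ at all admissible levels between them.

Put $l_j=M^2t_j^{-2}+(J-j+1)N^{0.47}$. For $j<J$ choose $s_j\in(\lambda+l_{j+1},\lambda+l_j)$ that is admissible for $Y_{j+1}$ and satisfies the conclusion of Lemma \ref{cartan} for $d_j$. This is possible, because each of the two requirements removes at most a quarter of the interval. Put $s_J=s$. Then the levels $s_j$ decrease.

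By \eqref{local} and \eqref{rouche}, $\iota(Y_{j+1},s_j)=\iota(Y_j,s_j)$. By \eqref{mono} and \eqref{centres},
\[
\iota(Y_{j+1},s_{j+1})\le\iota(Y_j,s_j)+C\bigl(l_jd_{j+1}/M^2+N^{0.3}\bigr).
\]
We have $d_{j+1}\le2^{j+2-J}N^{0.6}$ and $M^2\ge N^{0.6}$. So the increments sum to at most
\[
C\sum_j\frac M{t_j}+CN^{0.47}\le C(M+N^{0.47}).
\]
This proves the upper bound. Taking the levels $s_j$ to the left of $\lambda$ gives the lower bound.
\end{proof}

\subsection{The counting theorem}
\begin{theorem}\label{count}
For large $N$,
\[
\bigl|n(z,\theta,\lambda)-\#\{\sigma:d_\sigma<\lambda\}\bigr|\le C\sum_bM_b+N^{0.48}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lattice}(2), the levels within $N^{0.47}$ of $\lambda$ that are not admissible for $\mathcal{R}$ have measure $o(N^{0.47})$. For each block $t_J\ge N^{0.1}$, so the exceptional set of Lemma \ref{cartan} for $d_J$ has measure at most $1$. Hence there are levels $s_\pm$ with $1\le\pm(s_\pm-\lambda)\le N^{0.47}$ that avoid all these sets.

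On these lines, consider the Schur complement of $H$ onto the union of the blocks. By \eqref{local}, Lemma \ref{res} and the distance between blocks, it differs from $\bigoplus_bE_{Y_J}$ by at most $N^3e^{-N^{0.6}/4}$. The inverse of this direct sum has norm at most $e^{N^{0.6}/5}$. Rouch\'e's argument gives
\[
n(H,s_\pm)=n(H_{\mathcal{RR}},s_\pm)+\sum_b\iota(Y_J,s_\pm).
\]
By Lemmas \ref{res} and \ref{lattice}(2), the first term differs from $\#\{d_\sigma<\lambda\}$ by at most $N^{0.473}+\sum\#b$. Apply Lemma \ref{block} to the second term, and use $n(H,s_-)\le n(z,\theta,\lambda)\le n(H,s_+)$.
\end{proof}

We now compare with the free count
\[
\mathcal{N}(\theta,\lambda)=\#\{(k,i):k\in\theta+\Z^2,\ \nu_i|k|^2<\lambda\}.
\]
Call a column principal if its direction is principal, and let $M$ be the common value of $M_e$ for these directions.

\begin{theorem}\label{weyl}
We always have $n(z,\theta,\lambda)=\mathcal{N}(\theta,\lambda)+O(\sqrt N)$. Moreover:
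\begin{enumerate}
\item If all principal columns have $|\mu|\ge cN$, then
\[|n(z,\theta,\lambda)-\mathcal{N}(\theta,\lambda)|\le C_A\varepsilon\sqrt N .\]
\item If no principal column is critical and one of them has $20M^2<\mu\le CM^2$, then
\[n(z,\theta,\lambda)-\mathcal{N}(\theta,\lambda)\ge(c_A\sqrt\varepsilon-C_A\varepsilon)\sqrt N .\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{count} and \eqref{sizes}, it remains to compare $\#\{d_\sigma<\lambda\}$ with $\mathcal{N}$. A site is counted by only one of them only if it is a core site with $\bigl||k|^2-N_{\nu_i}^2\bigr|\le|q_k|$. Such sites with $m(k)\ge N^{0.7}$ are negligible by Lemma \ref{lattice}(1). We sort the others by the direction $e=e_0$ and by column. By \eqref{qk}, the number of such sites in a column is
\begin{itemize}
\item zero if $\mu<-20M_e^2$;
\item at most $CM_e$ if the column is critical;
\item at most $C(\beta_e^2\mu^{-3/2}+1)$ if $\mu>20M_e^2$.
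\end{itemize}
The depths are spaced by $\asymp N/|e|$, and at most $CLN^{0.4}$ columns occur. So a direction contributes at most $C(M_e+LN^{0.4})$. By \eqref{sizes}, this proves the first claim, and the non-principal directions contribute at most $C_A\varepsilon\sqrt N$ in total. Under the hypothesis of (1), a principal direction contributes at most $C\varepsilon^2\sqrt N+CLN^{0.4}$. This proves (1).

For (2), take a principal column with $\mu>20M^2$. The sites in question have $2M\le|m_e|\le N^{0.7}$. By \eqref{fix} and \eqref{pe},
\[
\Bigl\|p_e-\frac{\pr_ev\cdot k}{2m_e}\Bigr\|_3\le\frac{\beta_e/A^2+N^{0.6}}{2|m_e|}.
\]
The field $\pr_ev$ is real and perpendicular to $e$, and its $L^2$ norm is at least $c\varepsilon$. The vector $k$ is almost perpendicular to $e$. Hence $\langle(\pr_ev\cdot k)^2\rangle\ge c\beta_e^2$. If $A$ is large, we obtain
\[
q_k\ge c\beta_e^2/m_e^2-CL^4\ge c'\beta_e^2/m_e^2>0 .
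\]
Thus such columns can only increase the count. In the column with $\mu\le CM^2$, all sites with $\mu\le m_e^2<\mu+c\beta_e^2/\mu$ are gained. There are at least $c\beta_e^2\mu^{-3/2}-1\ge c_A\sqrt{\varepsilon N}$ of them.
\end{proof}

\section{Failure of the balance}\label{S5}

\subsection{High levels}
\begin{theorem}\label{high}
There are an interval $I$, an integer $K_0$ and a number $\bar\lambda$ with the following property. Let $\rho\in I$, let $z$ be the roll with $\ell=(2,1)$, and let $\lambda_0\ge\bar\lambda$ and $\lambda\in\mathbb{R}$. Then $n(z,\theta,\lambda)\ne n(0,\theta,\lambda_0)$ for some proper sector $\theta\in K_0^{-1}\Z^2$.
\end{theorem}
\begin{proof}
Suppose that equality holds in all these sectors. Both counts grow linearly in the level, so $\lambda=N^2\asymp\lambda_0$ if $\bar\lambda$ is large.

Put $\theta^*=(\theta_2,\theta_1)$. Then $\mathcal{N}(\theta^*,\cdot)=\mathcal{N}(\theta,\cdot)$. The eigenvalues \eqref{disp} lie within $\rho$ of the numbers $\nu_i|k|^2$. By the bound for sums of two squares,
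\begin{equation}\label{free}
|n(0,\theta,\lambda_0)-n(0,\theta^*,\lambda_0)|\le C_0\lambda_0^{0.01}.
\end{equation}
We will choose $\theta$ so that the roll violates this estimate.

The principal columns have normals $\mathbf{n}\in\{\pm(1,2),\pm(1,-2)\}$. Their depths are
\[
\mu=\tfrac15(\sqrt5N_\varkappa-k\cdot\mathbf{n})(\sqrt5N_\varkappa+k\cdot\mathbf{n}),\qquad 0<k\cdot\mathbf{n}\in\theta\cdot\mathbf{n}+\Z .
\]
Let $\|\cdot\|_\Z$ be the distance to $\Z$. Put $\varpi=QM^2/N\asymp QA^2\varepsilon$, where $Q$ is large and depends only on $\Pr$. If $\|\theta\cdot\mathbf{n}-\sqrt5N_\varkappa\|_\Z\ge\varpi$, then no column with this normal and this $\varkappa$ is critical. If $\sqrt5N-\theta\cdot\mathbf{n}\in[\varpi,100\varpi]$ modulo $1$, then one column for $\varkappa=1$ has $20M^2<\mu\le CM^2$. We take $\varepsilon$ so small that $\varpi<1/200$.

Choose $\tau\in\sqrt5N-[2\varpi,99\varpi]$ such that $\|\pm\tau-\sqrt5N_\varkappa\|_\Z\ge2\varpi$ for both signs and both values of $\varkappa$. This is possible, since the four conditions remove a set of measure at most $16\varpi$.

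On the circle $\theta\cdot(1,2)=\tau$ in $\mathbb{R}^2/\Z^2$, choose $\theta$ with $\|2\theta_1\|_\Z,\|2\theta_2\|_\Z\ge1/100$ and
\[
\|\theta\cdot\mathbf{n}-\sqrt5N_\varkappa\|_\Z\ge1/100\qquad\text{for }\mathbf{n}\in\{\pm(1,-2),\pm(2,1),\pm(2,-1)\}
\]
and both $\varkappa$. These are at most $14$ conditions, and each removes $1/50$ of the circle. Finally, move $\theta$ by at most $\varpi/3$ to a point of $K_0^{-1}\Z^2$. This is possible with $K_0$ independent of $N$ and of $\rho\in I$.

Both $\theta$ and $\theta^*$ are proper. Theorem \ref{weyl}(2) applies to $\theta$. Since $\theta^*\cdot(1,\pm2)=\theta\cdot(\pm2,1)$, Theorem \ref{weyl}(1) applies to $\theta^*$. For small $\varepsilon$ we obtain
\[
n(z,\theta,\lambda)-n(z,\theta^*,\lambda)\ge\tfrac12c_A\sqrt\varepsilon\,\lambda^{1/4}.
\]
This contradicts \eqref{free} when $\bar\lambda$ is large.
\end{proof}

\subsection{Bounded levels}
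The numbers $I$ and $\bar\lambda$ are now fixed. The remaining levels are treated with other rolls, whose amplitude is much smaller.

\begin{theorem}\label{low}
There is $K_1$ with the following property. Let $K\ge K_1$, $\rho\in I$ and $\lambda_0\in[0,\bar\lambda]$. Then there is a roll $z'$ with wave vector $\ell\in\mathbb{K}$ such that, for every $\lambda\in\mathbb{R}$, we have $n(z',k,\lambda)\ne n(0,k,\lambda_0)$ for some proper sector $k\in\mathbb{K}$ of the lattice $\Gamma=\ell_1\Z\times\ell_2\Z$.
\end{theorem}
\begin{proof}
By compactness, it suffices to treat $(\lambda_0,\rho)$ near a fixed point $(\lambda_*,\rho_*)\in[0,\bar\lambda]\times I$.

\emph{Step 1: choice of the wave vector.} By \eqref{disp}, there is a point $k^*=(k_1^*,0)$ with $k_1^*>0$ and $\Lambda_1(k^*)=\lambda_*$. At this point $\partial_1\Lambda_1>0$ and $\partial_2^2\Lambda_1>0$. Let $\mathcal{C}$ be a short closed arc of the curve $\Lambda_1=\lambda_*$ around $k^*$. It is analytic and has nonzero curvature.

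The neutral curve reaches the origin, with $\ell_1\asymp\ell_2^3$. We choose on it a small $\ell^0$ with two properties.
\begin{itemize}
\item No other harmonic of $\ell^0$ is neutral.
\item For $(j,l)\ne0$, the polynomial $Q(k)=|k|^2\det(\mathcal{H}(k)-\lambda_*)$ does not vanish identically on $\mathcal{C}+(j\ell_1^0,l\ell_2^0)$.
\end{itemize}
Each property excludes only countably many $\ell^0$. For the first, the relation $(j^2\ell_1^2+l^2\ell_2^2)^3=j^2|\ell|^6$ is not an identity on the neutral curve unless $j=l=1$. For the second, uncountably many exceptions for one $(j,l)$ would force, by analyticity, $Q$ to vanish on all the translates. These sweep out an open set, since $\mathcal{C}$ is curved.

Consequently, all but finitely many $k\in\mathcal{C}$ are \emph{simple}: the sector $k$ is proper, and $\lambda_*$ is a simple eigenvalue of $\mathcal{L}_0$ in it.

\emph{Step 2: the second-order shift.} Let $z'=\varepsilon z_1+O(\varepsilon^2)$ be the roll of Lemma \ref{rolls} with $(\ell,\rho)$ near $(\ell^0,\rho_*)$. The perturbation $\mathcal{L}_{z'}-\mathcal{L}_0$ is relatively bounded with norm $O(\varepsilon)$. Its diagonal Fourier blocks vanish, because the roll has zero mean.

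Let $k$ be near a simple point. By perturbation theory there is $\delta>0$ such that exactly one eigenvalue of $\mathcal{L}_{z'}$ in the sector $k$ has real part within $\delta$ of $\lambda_*$. The number of eigenvalues to the left of this strip is the same as for $\mathcal{L}_0$. The real part of the distinguished eigenvalue is
\begin{equation}\label{shift}
\Lambda_1(k)+\varepsilon^2h(k)+O(\varepsilon^3),\qquad
h(k)=\sum_{p=(\pm\ell_1,\pm\ell_2)}\ \sum_{j=1,2}\frac{c_{p,j}(k)}{\Lambda_1(k)-\Lambda_j(k+p)} .
\end{equation}
Here $c_{p,j}$ is the real part of the product of the two first-order matrix elements between the modes $(k,1)$ and $(k+p,j)$. All this is locally uniform in $(k,\ell,\rho)$.

We claim that for $(\ell^0,\rho_*)$ the function $h$ is unbounded on the simple points of $\mathcal{C}$. For $k\in\mathcal{C}$ with $|k_2|\le\ell_2$ and $p=(\pm\ell_1,\pm\ell_2)$,
\[
\Lambda_1(k+p)-\Lambda_1(k)=\tfrac12\partial_2^2\Lambda_1(k^*)\,p_2(2k_2+p_2)+O(\ell_2^3).
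\]
So for $p=(\ell_1,\ell_2)$ the denominator with $j=1$ changes sign at a point with $k_2=-\ell_2/2+O(\ell_2^2)$. The other denominators do not vanish there. For $p=(-\ell_1,\ell_2)$ this follows from $\partial_1\Lambda_1>0$. For $p_2=-\ell_2$ it follows from the last display. For $j=2$ it follows from $\Lambda_2(k^*)>\lambda_*$.

It remains to check the numerator. For $z_1$ we have $\nabla T=O(\ell_2^2)$ and $\nabla\omega=O(\ell_2^3)$. So the first-order coupling is $i\hat u(p)\cdot k$ times the identity, up to $O(\ell_2^2)$. Therefore
\[
c_{p,1}=-(k_1^*\ell_2/4)^2+O(\ell_2^3)\ne0
\]
if $\ell^0$ is small. This proves the claim. Fix simple points $k^-,k^+$ and a number $\bar h$ with $h(k^-)<\bar h<h(k^+)$.

\emph{Step 3: the mismatch.} Fix $\ell^1$ very close to $\ell^0$ with $\Lambda_1(\ell^1)<0$. Restrict $(\lambda_0,\rho,\ell)$ to a neighbourhood of $(\lambda_*,\rho_*,\ell^1)$ in which $\varepsilon$ is small and bounded away from zero. For large $K$ we can take $\ell\in\mathbb{K}$.

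Suppose that $\lambda\ge\lambda_0+\bar h\varepsilon^2$. Choose $k\in\mathbb{K}$ near $k^-$ with
\[
0<\Lambda_1(k)-\lambda_0<\tfrac12(\bar h-h(k^-))\varepsilon^2 .
\]
This is possible for large $K$, because the condition holds on a disc whose radius is bounded below independently of $K$. By \eqref{shift}, the distinguished eigenvalue is counted in $n(z',k,\lambda)$ but not in $n(0,k,\lambda_0)$. Hence $n(z',k,\lambda)>n(0,k,\lambda_0)$.

Suppose instead that $\lambda<\lambda_0+\bar h\varepsilon^2$. Choose $k\in\mathbb{K}$ near $k^+$ with
\[
0<\lambda_0-\Lambda_1(k)<\tfrac12(h(k^+)-\bar h)\varepsilon^2 .
\]
The same reasoning gives $n(z',k,\lambda)<n(0,k,\lambda_0)$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
Take $I,K_0,\bar\lambda$ from Theorem \ref{high} and $K_1$ from Theorem \ref{low}. Let $a_0$ be the denominator of $a$. If $K$ is a multiple of $2a_0K_0$, then $K_0^{-1}\Z^2\subset\mathbb{K}$. The ratio of consecutive multiples tends to $1$. So for every sufficiently large $\Ra$ there is such a $K\ge K_1$ with $\rho=\sqrt{\Pr\Ra}/(\pi K)^2\in I$. With this $K$, the rolls of Theorems \ref{high} and \ref{low} are equilibria of \eqref{RB}.

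Suppose that an inertial splitting exists, and put $\lambda_0=\lambda(0)\ge0$. If $\lambda_0\ge\bar\lambda$, then Theorem \ref{high} contradicts \eqref{bal}. If $\lambda_0\le\bar\lambda$, then Theorem \ref{low} does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Suppose that $\mathcal{M}$ exists. Fix a complete orbit $z(t)$ in $\mathcal{A}$ and a vector $\xi\in\mathbb{H}$. Let $v_h(t)$ be a complete orbit in $\mathcal{M}$ such that $v_h(0)$ tracks $z(0)+h\xi$. By \textbf{(M1)} and \textbf{(M2)},
\[
\|v_h(-t)-z(-t)\|\le Ce^{\gamma_1t}h\|\xi\|,\qquad t\ge0 .
\]
The operators $D\varphi^t$ are compact for $t>0$. So along a sequence $h\to0$, the quotients $(v_h(t)-z(t))/h$ converge to a complete solution $\eta(t)$ of the linearized equation. It satisfies $\|\eta(0)\|\le C\|\xi\|$ and
\[
\|\eta(s)\|\le Ce^{\gamma_1(t-s)}\|\eta(t)\|\quad(s\le t),\qquad
\|D\varphi^t(\xi-\eta(0))\|\le Ce^{-\gamma_2t}\|\xi\|\quad(t\ge0).
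\]

Fix $\gamma\in(\gamma_1,\gamma_2)$. Let $F_z$ consist of the vectors whose forward solutions are $o(e^{-\gamma t})$. Let $E_z$ consist of those that have a backward solution of size $o(e^{\gamma|t|})$. We have shown that $\mathbb{H}=E_z+F_z$.

If $\xi\in F_z$, then $\eta(0)\in F_z$, and the first estimate forces $\eta=0$. So $\|D\varphi^t|_{F_z}\|\le Ce^{-\gamma_2t}$, uniformly in $z$. Applying this along a backward orbit gives $E_z\cap F_z=\{0\}$. Thus $\xi\mapsto\eta(0)$ is a bounded projector, and we have an exponential dichotomy over $\mathcal{A}$ with rates $\gamma_1<\gamma_2$.

Its projectors have finite rank by compactness, and they are continuous by the roughness of dichotomies \cite[Section 7.6]{Hen}. They form an inertial splitting, which contradicts Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{3D}]
Over $\mathcal{A}$, the three-dimensional linearization commutes with the orthogonal projector onto two-dimensional perturbations. By the uniqueness shown in the proof of Lemma \ref{balance}, the splitting of the manifold commutes with this projector too. Its restriction to two-dimensional perturbations is an inertial splitting for \eqref{RB}, which is impossible.
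\end{proof}

Our argument shows that no separation of rates is available in convection at large Rayleigh numbers. It leaves the following question open.

\begin{problem}
Can the attractor of \eqref{RB} at large $\Ra$ lie in a finite-dimensional invariant Lipschitz manifold that is not normally hyperbolic?
\end{problem}

\begin{thebibliography}{99}
\bibitem{An} M.~Anikushin, \emph{Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces}, arXiv:2012.03821.
\bibitem{BiCa} L.~Bisconti and D.~Catania, \emph{On the existence of an inertial manifold for a deconvolution model of the 2D mean Boussinesq equations}, arXiv:1710.10167.
\bibitem{BC} C.~Bonatti and S.~Crovisier, \emph{Center manifolds for partially hyperbolic sets without strong unstable connections}, J. Inst. Math. Jussieu 15 (2016).
\bibitem{Bou} J.~Bourgain, \emph{Green's Function Estimates for Lattice Schr\"odinger Operators and Applications}, Princeton University Press, 2005.
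\bibitem{CJTW} Y.~Cao, M.S.~Jolly, E.S.~Titi and J.P.~Whitehead, \emph{Algebraic bounds on the Rayleigh--B\'enard attractor}, Nonlinearity 34 (2021); arXiv:1905.01399.
\bibitem{EKZ} A.~Eden, V.~Kalantarov and S.~Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013), 199--226.
\bibitem{FMT} C.~Foias, O.~Manley and R.~Temam, \emph{Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension}, Nonlinear Anal. 11 (1987), 939--967.
\bibitem{FST} C.~Foias, G.R.~Sell and R.~Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.
\bibitem{Hen} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Springer, 1981.
\bibitem{HS} M.~Hitrik and J.~Sj\"ostrand, \emph{Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension 2}, arXiv:math/0703394.
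\bibitem{Hopf} E.~Hopf, \emph{A mathematical example displaying features of turbulence}, Comm. Pure Appl. Math. 1 (1948), 303--322.
\bibitem{KZ} A.~Kostianko and S.~Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems}, Parts I and II, arXiv:1602.00301 and arXiv:1702.08559.
\bibitem{Kr} E.~Kr\"atzel, \emph{Lattice Points}, Kluwer, 1988.
\bibitem{Lev} B.Ya.~Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc., 1980.
\bibitem{MV} W.V.R.~Malkus and G.~Veronis, \emph{Finite amplitude cellular convection}, J. Fluid Mech. 4 (1958), 225--260.
\bibitem{MPS} J.~Mallet-Paret and G.R.~Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.
\bibitem{MPSS} J.~Mallet-Paret, G.R.~Sell and Z.~Shao, \emph{Obstructions to the existence of normally hyperbolic inertial manifolds}, Indiana Univ. Math. J. 42 (1993), 1027--1055.
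\bibitem{PS} L.~Parnovski and A.V.~Sobolev, \emph{Bethe--Sommerfeld conjecture for periodic operators with strong perturbations}, Invent. Math. 181 (2010), 467--540.
\bibitem{Rom} A.V.~Romanov, \emph{On the hyperbolicity properties of inertial manifolds of reaction--diffusion equations}, arXiv:1602.08953.
\bibitem{RT} R.~Rosa and R.~Temam, \emph{Inertial manifolds and normal hyperbolicity}, Acta Appl. Math. 45 (1996), 1--50.
\bibitem{Sj} J.~Sj\"ostrand, \emph{Non-Self-Adjoint Differential Operators, Spectral Asymptotics and Random Perturbations}, Birkh\"auser, 2019.
\bibitem{Vuk} J.~Vukadinovic, \emph{Global dissipativity and inertial manifolds for diffusive Burgers equations with low-wavenumber instability}, arXiv:0905.1358.
\end{thebibliography}

\end{document}
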